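\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Example}[thm]{Example}
\def\fa{\mathfrak a}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fS{\mathfrak S}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cF{\mathcal F}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\Hom{\mathrm H}

\begin{document}

\title{Sharp spectral thresholds for the cubical Garland method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babson and Welker showed that the $k$th real cohomology of a monodromy free cubical complex is generated by link classes and transversal classes if its link graphs and transversal graphs all have spectral gap greater than $\frac{2k}{2k+1}$. We replace this by the condition $2k\lambda+\mu>2k$ on the two gaps. Monodromy is allowed once the transversal graph carries its natural signs. For finite normal complexes with bipartite links in codimension two, the inequality in the top degree alone gives the conclusion in all degrees, and the threshold is optimal in each degree. We also prove a cubical trickling down theorem and disprove a conjecture on branched covers.
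\end{abstract}

\maketitle

\section{Introduction}

Garland's method \cite{Gar} deduces the vanishing of real cohomology of a simplicial complex from spectral gaps of its links. Babson and Welker \cite{BW} gave an abstract form of the method and applied it to cubical complexes. There a second graph appears, the transversal graph, which joins opposite facets of cubes. Their cubical theorem \cite[Corollary 4.3]{BW} concerns locally finite, transversally finite and $k$-monodromy free complexes. It states that $\Hom^k$ is generated by link classes and transversal classes if the gap $\lambda$ of the links and the gap $\mu$ of the transversal graph both exceed $\frac{2k}{2k+1}$.

In this note we determine the threshold. Theorem \ref{thm:one} needs only
$$2k\lambda+\mu>2k,$$
so an arbitrarily small transversal gap can be compensated by good links. It assumes neither transversal finiteness nor freeness from monodromy. Theorem \ref{thm:all} treats $n$-dimensional complexes whose links in codimension two are bipartite or two-sided expanders. For these the inequality for $k=n-1$ implies that transversal classes generate the cohomology in \emph{every} degree. By Theorem \ref{thm:sharp} the inequality cannot be weakened in any degree, for any $0<\mu<1$. For links which are only one-sided expanders we prove a descent theorem for transversal gaps (Theorem \ref{thm:descent}). It also gives a criterion in every degree, but we do not know whether its constant is optimal below the top degree.

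Several ideas come from the simplicial theory. Adding the gaps of the links around a cell, instead of taking their minimum, goes back to \cite{BS,Z}; see also \cite{O1}. Theorem \ref{thm:all} follows the strategy of Dymara and Januszkiewicz \cite{DJ} and uses the decomposition theorem of Grinbaum-Reizis and Oppenheim \cite{GO}, which builds on \cite{K}. Theorem \ref{thm:descent} is a cubical counterpart of Oppenheim's theorem \cite{O2}. That monodromy can be handled by a local system is remarked, without proof, in \cite{BW}. Expansion of graphs of parallel faces is also used in coding theory (see e.g., \cite{DLV}).

The abstract criterion is in \S\ref{sec:2} and the results on cubical complexes are stated in \S\ref{sec:3}. The positive results are proved in \S\ref{sec:4}. In \S\ref{sec:5} we construct the extremal complexes and settle the conjecture of \cite[\S6.1]{BW} on branched covers.

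\section{Signed Garland Structures}\label{sec:2}

All vector spaces are real. The Laplacian of a weighted graph is the identity minus its random walk operator. The {\sf gap} of a Laplacian is the infimum of its nonzero spectrum.

\begin{Definition}
A {\sf signed Garland structure} consists of sets $S^0,S^1$, a relation $b<c$ between them with signs $w_{bc}=\pm1$, weights $m(c)>0$ on $S^1$, positive integers $n_0,n_{010}$, and a graph $\Gamma$ with a map $\gamma$ taking vertices to $S^0$ and edges to $S^1$, such that:
\begin{itemize}
\item[(G1)] each $b\in S^0$ lies below at least one and finitely many $c\in S^1$;
\item[(G2)] exactly $n_0$ vertices lie over each $b$, and $\gamma$ maps the edges at any one of them bijectively to $\{c\,|\,c>b\}$;
\item[(G3)] each edge over $c$ joins vertices over two distinct elements below $c$, and any two distinct elements below $c$ are joined in this way by exactly $n_{010}$ edges over $c$.
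\end{itemize}
\end{Definition}

Set $m(b)=\sum_{c>b}m(c)$ and pull the weights back to $\Gamma$. Define $d:\ell^2(S^0,m)\to\ell^2(S^1,m)$ and $\fa:\ell^2(V\Gamma,m)\to\ell^2(E\Gamma,m)$ by
$$d\phi(c)=\sum_{b<c}w_{bc}\phi(b),\qquad \fa f(e)=w_{bc}f(v)+w_{b'c}f(v'),$$
where $e$ lies over $c$ and its ends $v,v'$ lie over $b,b'$. At most $1+n_0/n_{010}$ elements lie below each $c$, so both maps are bounded. The operator $\fa^*\fa$ is the Laplacian of $\Gamma$ with edge signs $-w_{bc}w_{b'c}$, and its spectrum lies in $[0,2]$. Write $\lambda(v)$ for its gap on the component of $v$. The adjoint of the pullback $\gamma^*$ is $\gamma_*f(b)=\sum_{\gamma(v)=b}f(v)$.

\begin{thm}\label{thm:abstract}
If there is $\epsilon>0$ with $\sum_{\gamma(v)=b}\lambda(v)\geq n_0-n_{010}+\epsilon$ for all $b\in S^0$, then $\ker d=\gamma_*(\ker\fa)$.
\end{thm}

\begin{proof}
By (G2) we have $d\gamma_*f(c)=\sum_{\gamma(e)=c}\fa f(e)$, so $\gamma_*$ maps $\ker\fa$ into $\ker d$. Fix $c$ and put $x_b=w_{bc}\phi(b)$. By (G2) and (G3),
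$$\sum_{\gamma(e)=c}\big(\fa\gamma^*\phi(e)\big)^2=(n_0-n_{010})\sum_{b<c}x_b^2+n_{010}\Big(\sum_{b<c}x_b\Big)^2 .$$
Hence $\|\fa\gamma^*\phi\|^2=(n_0-n_{010})\|\phi\|^2$ for $\phi\in\ker d$. Let $\fp$ be the orthogonal projection to $\ker\fa$. Applying the gap, which is at most $2$, on each component gives
$$\|\fa\gamma^*\phi\|^2\geq\sum_v\lambda(v)m(\gamma v)\phi(\gamma v)^2-2\|\fp\gamma^*\phi\|^2 .$$
Thus $\|\fp\gamma^*\phi\|^2\geq\frac\epsilon2\|\phi\|^2$ on $\ker d$. So the adjoint of $\gamma_*:\ker\fa\to\ker d$ is bounded below, and this map is onto.
\end{proof}

A Garland poset in the sense of \cite{BW}, with its link graph, gives such a structure. The criterion \cite[Proposition 3.4]{BW} bounds the minimum of the gaps, where Theorem \ref{thm:abstract} bounds their average over each $b$. Components may now also be infinite or have unbalanced signs.

\section{Application to Cubical Complexes}\label{sec:3}

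Write $\Box^n$ for the poset of nonempty faces of $[-1,1]^n$. As in \cite{BW}, a locally finite {\sf cubical poset} $P$ has every lower interval isomorphic to some $\Box^k$ and every upper interval finite. We write $P^k$ for its set of $k$-faces. Orient all faces arbitrarily and let $w$ denote the incidence numbers.

\subsection{One degree}
Fix $k\geq1$ and positive weights on $P^{k+1}$. Assume that every $k$-face lies in a $(k+1)$-face. If $P$ is infinite, $\Hom^k(P)$ means unreduced $\ell^2$-cohomology, a face of dimension $k$ or $k-1$ being weighted by the sum of the weights of the faces covering it.

The {\sf link graph} of $a\in P^{k-1}$ has the $k$-faces above $a$ as vertices and the $(k+1)$-faces above $a$ as edges. The {\sf transversal graph} has vertex set $P^k$ and one edge for each pair of opposite facets of each $(k+1)$-face. Two facets of a cube are either opposite or share exactly one of their own facets. So the disjoint union of all these graphs is a signed Garland structure on $P^k,P^{k+1}$ with $n_0=2k+1$ and $n_{010}=1$.

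On the link graph of $a$ the signs are $w_{ab}w_{ab'}$, so the signed Laplacian is conjugate to the ordinary one. A transversal edge is positive exactly if translation across the cube preserves the orientations. If $P$ is $k$-monodromy free in the sense of \cite{BW}, these signs can all be made positive.

Call a cochain {\sf parallel} if it takes equal values on opposite, equally oriented facets of every cube. Parallel cochains are cocycles, and $T_k\subseteq\Hom^k(P)$ denotes the space of their classes. Let $L_k$ consist of the classes $\gamma_*f$ with $f\in\ker\fa$ supported on the link graphs. If all link graphs are connected then these $\gamma_*f$ are coboundaries and $L_k=0$. For the finite complexes considered in \cite{BW} these are the spaces $T_{k,P}$ and $L_{k,P}$ defined there. Theorem \ref{thm:abstract} now gives:

\begin{thm}\label{thm:one}
Let $P$ be a locally finite cubical poset. If the link graphs have gap at least $\lambda$, the signed transversal graph has gap at least $\mu$, and $2k\lambda+\mu>2k$, then
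$$\Hom^k(P)=L_k+T_k.$$
More generally, it suffices that for some $\epsilon>0$ the gaps of the $2k+1$ components through each $k$-face have sum at least $2k+\epsilon$.
\end{thm}

The case $\lambda=\mu$ without monodromy is \cite[Corollary 4.3]{BW}.

\begin{Example}
Complete multipartite graphs have gap at least $1$. If $P$ is finite and its link graphs are of this kind, then $\Hom^k(P)=T_k$ with no condition on the transversal graph. This covers the moment angle complex of every matroid of rank greater than $k$. Its transversal components are $1$-skeleta of cubes, which violate the hypothesis of \cite{BW} once their dimension exceeds two.
\end{Example}

\subsection{All degrees}\label{sec:all}
Now let $P$ be finite and pure of dimension $n\geq2$, with positive weights on $P^n$. Give any other face the total weight of the $n$-faces above it. We assume that $P$ is {\sf normal}: the $n$-faces above any face $a$ are connected through $(n-1)$-faces above $a$. A {\sf ridge link} is the link graph of an $(n-2)$-face.

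A {\sf framing} of $b\in P^k$ is an isomorphism $\Box^k\to P_{\leq b}$. Let $\Theta_k$ be the graph on the framed $k$-faces in which each $(k+1)$-face $c>b$ joins each framing of $b$ to its translate across $c$, by an edge of weight $m(c)$. Thus $\Theta_0$ is the $1$-skeleton. Cochains are functions on framed faces, and on them the Laplacian of $\Theta_k$ is the signed transversal Laplacian. So the gap of the latter is at least that of $\Theta_k$.

If $P$ is $(n-1)$-monodromy free then $\Theta_{n-1}$ is a disjoint union of copies of the transversal graph. This holds in particular if $P$ is {\sf foldable}, that is, if it has a map to $\Box^n$ which is an isomorphism on each $n$-cube. Foldable posets have bipartite ridge links.

In the next three statements $\rho\geq0$, the ridge links have gap at least $1-\rho$, and $\mu$ is the gap of $\Theta_{n-1}$.

\begin{thm}\label{thm:all}
Assume that the random walks on the ridge links have no eigenvalue in $(-1,-\rho)$, which is automatic for bipartite links. If
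$$\mu>2(n-1)\rho,$$
then $\Hom^k(P)=T_k$ for every $k$.
\end{thm}

With $\lambda=1-\rho$ this is the inequality of Theorem \ref{thm:one} for $k=n-1$. The next theorem needs no assumption on negative eigenvalues.

\begin{thm}\label{thm:descent}
Let $0\leq k<n$ and $r=n-k$. If $(r-1)\rho<1$, then the gap of $\Theta_k$ is at least
$$\frac{\mu-2(r-1)\rho}{r\,\big(1-(r-1)\rho\big)}.$$
\end{thm}

Equality holds, with $\rho=0$, for the $n$th power of any graph. For $k=0$ the theorem bounds the gap of the $1$-skeleton by data from the top three levels of $P$.

\begin{cor}\label{cor:onesided}
If $1\leq k<n$ and $\mu>2\big((k+1)(n-k)-1\big)\rho$, then $\Hom^k(P)=T_k$.
\end{cor}

\subsection{Sharpness}
All posets in the following theorem are finite, have unit weights on their top faces and have connected link graphs, so $L_k=0$.

\begin{thm}\label{thm:sharp}
Let $k\geq1$.
\begin{itemize}
\item[(i)] For each rational $0<\mu\leq1$ there is a foldable $P$ of dimension $k+1$ with transversal gap $\mu$, link gap $1-\frac\mu{2k}$, and $\Hom^k(P)\neq T_k$.
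\item[(ii)] For all $n>k$, $0<\mu<1$ and $\rho>\frac{\mu}{2(n-1)}$ there is a normal foldable $P$ of dimension $n$ such that $\Theta_{n-1}$ has gap at least $\mu$, the ridge links have gap at least $1-\rho$, and $\Hom^k(P)\neq T_k$.
\item[(iii)] For each $\delta>0$ there is $P$ of dimension $k+1$ whose link graphs and unsigned transversal graph have gap at least $1-\delta$, with $T_k=0$ and $\Hom^k(P)\neq0$.
\end{itemize}
\end{thm}

By (i) the inequality in Theorem \ref{thm:one} is optimal for $\mu\leq1$ and must be strict. By (ii) the constant in Theorem \ref{thm:all} is optimal in each degree separately. By (iii) the signs in Theorem \ref{thm:one} cannot be ignored. The optimal constant in Corollary \ref{cor:onesided} lies between $n-1$ and $(k+1)(n-k)-1$, and we leave it open for $k<n-1$.

\section{Proofs}\label{sec:4}

Let $P$ be as in \S\ref{sec:all}. Let $\Omega$ be the set of framings of $n$-faces, each weighted by the weight of its face, and let $\cH=\ell^2(\Omega)$. The automorphisms of $\Box^n$ act orthogonally on $\cH$. Write $\sigma_i$ for the reflection in the $i$th coordinate, $\tau_{ij}$ for the exchange of two coordinates, and $\fS_J$ for the group of permutations of $J\subseteq[n]$.

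Let $F_J$ be the face of $\Box^n$ on which $x_j=1$ for all $j\in J$. Let $U_J\subseteq\cH$ consist of the functions of $\omega\in\Omega$ which depend only on $\omega|_{F_J}$, and let $\fp_J$ be the orthogonal projection to $U_J$. Put
$$V_i=U_{\{i\}},\qquad \fp_i=\fp_{\{i\}},\qquad \fq_i=1-\fp_i,\qquad W_i=\ker(1-\sigma_i),$$
and $V_J=\bigcap_{j\in J}V_j$, $W_J=\bigcap_{j\in J}W_j$. We use four facts.
\begin{itemize}
\item[(F1)] For $i\neq j$ we have $\sigma_j\fp_i=\fp_i\sigma_j$ and $\tau_{ij}\fp_i\tau_{ij}=\fp_j$.
\item[(F2)] On $V_i$ the operator $\fp_i\tau_{ij}$ is a direct sum of copies of the random walks on the ridge links.
\item[(F3)] For $j\in J$, the operator $\fp_J(1-\sigma_j)$ on $U_J$ is the Laplacian of $\Theta_{n-|J|}$.
\item[(F4)] $U_J$ is the space of $\fS_J$-invariants in $V_J$.
\end{itemize}
Facts (F1) and (F3) follow from the definitions, since $\fp_J$ averages over the framed $n$-faces extending a given framed face. For (F2), note that $\omega|_{F_{\{i\}}}$ amounts to a framed $(n-2)$-face together with a vertex of its link, and that $\tau_{ij}$ fixes $F_{\{i,j\}}$ and exchanges the two facets containing it.

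For (F4), let $\omega,\omega'$ agree on $F_J$. By normality we can pass from $\omega$ to a framing of the cube of $\omega'$ by steps each of which preserves the restriction to some $F_{\{j\}}$ with $j\in J$. The result differs from $\omega'$ by an element of $\fS_J$.

The cosine of two subspaces $E,E'$ with projections $\fp,\fp'$ is the norm of $\fp\fp'$ minus the projection to $E\cap E'$. Its square is the largest eigenvalue of $\fp\fp'\fp$ other than $1$, or zero if there is none.

\begin{thm}[{\cite[Theorem 2.6]{GO}}]\label{thm:GO}
Let $(E_s)_{s\in S}$ be finitely many subspaces of a finite dimensional Hilbert space $\cH$. Assume that the matrix with diagonal entries $1$ and off-diagonal entries $-\cos(E_s,E_u)$ is positive definite. Then there is a direct sum decomposition $\cH=\bigoplus_{T\subseteq S}\cH^T$, not necessarily orthogonal, with $\bigcap_{s\in R}E_s=\bigoplus_{T\supseteq R}\cH^T$ for all $R\subseteq S$.
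\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:all}]
\noindent{\sf The decomposition:}
We apply Theorem \ref{thm:GO} to $V_1,\dots,V_n,W_1,\dots,W_n$. By (F1) we have $\fp_i\fp_j\fp_i=(\fp_i\tau_{ij}\fp_i)^2$, so $\cos(V_i,V_j)\leq\rho$ by (F2). The projection to $W_i$ is $\frac12(1+\sigma_i)$, so (F3) gives $\cos(V_i,W_i)^2\leq1-\frac\mu2$. All other pairs of projections commute and have cosine zero. At $(x,y)\in\RR^n\times\RR^n$ the quadratic form of the cosine matrix is therefore at least
$$\big(1-(n-1)\rho\big)|x|^2-2\sqrt{1-\tfrac\mu2}\;|x|\,|y|+|y|^2 .$$
This is positive definite because $\mu>2(n-1)\rho$. Hence $\cH=\bigoplus_{A,B\subseteq[n]}\cH^{A,B}$, where $V_{A'}\cap W_{B'}$ is the sum of the terms with $A\supseteq A'$ and $B\supseteq B'$.

\smallskip
\noindent{\sf The framed complex:}
For $I\subseteq[n]$ put $\cK^I=V_{I^c}\cap\bigcap_{i\in I}W_i^\perp$. By (F1),
$$\cK=\bigoplus_I\cK^I\otimes e_I\subseteq\cH\otimes\Lambda\RR^n,\qquad d=\sum_i(1-\sigma_i)\otimes(e_i\wedge\cdot\,)$$
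is a complex, and $\fS_{[n]}$ acts on it diagonally. A cochain $\phi$ of $P$ gives the element whose $I$-component at $\omega$ is the value of $\phi$ on $\omega(F_{I^c})$, oriented by $\omega$. This defines an injective chain map into the invariants of $\cK$.

Conversely, the $I$-component of an invariant lies in $U_{I^c}$ by (F4). It is odd under each $\sigma_i$ with $i\in I$ and alternating under $\fS_I$, so it comes from a cochain. Thus the cochain complex of $P$ is the complex of invariants of $\cK$. The parallel cochains are the invariants of the $\fS_{[n]}$-stable subspace
$$\mathcal T=\bigoplus_I(\cK^I\cap W_{I^c})\otimes e_I .$$

\noindent{\sf Its cohomology:}
The $\sigma_i$ with $i\in I$ are commuting involutions of $V_{I^c}$. So $D_I=\prod_{i\in I}(1-\sigma_i)$ maps $V_{I^c}$ onto $\cK^I$ with kernel $\sum_{i\in I}V_{I^c}\cap W_i$. It therefore identifies $\cK^I$ with the sum of the $\cH^{A,B}$ for which $A^c\subseteq I\subseteq B^c$.

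Consequently $\cK$ is the direct sum, over $B\subseteq A$, of the subcomplexes
$$\bigoplus_{A^c\subseteq I\subseteq B^c}D_I\cH^{A,B}\otimes e_I .$$
Each is the tensor product of $\cH^{A,B}$ with a shift of $\Lambda\RR^{A\setminus B}$, whose differential is multiplication by $\sum_{i\in A\setminus B}e_i$. It is acyclic if $A\neq B$. If $A=B$ it has the single term $I=A^c$, which lies in $\mathcal T$. So every cocycle of $\cK$ is a coboundary plus an element of $\mathcal T$. Averaging over $\fS_{[n]}$ gives the theorem.
\end{proof}

The next lemma is the known bound for the down-up walk in a link \cite{O2,AL}. Our links need not be simplicial complexes, so we include the Bochner type proof; compare \cite{CL}.

\begin{lem}\label{lem:downup}
If $|J|=r$, $(r-1)\rho<1$ and $g\in\cH$ is $\fS_J$-invariant, then
$$\sum_{j\in J}\|\fq_jg\|^2\geq\big(1-(r-1)\rho\big)\big(\|g\|^2-\|\fp_Jg\|^2\big).$$
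\end{lem}

\begin{proof}
Let $\Pi=\frac12(1+\tau_{ij})$. On the image of $\Pi$ we have $\fp_i+\fp_j=2\Pi\fp_i\Pi$. This has the same nonzero spectrum as $2\fp_i\Pi\fp_i$, which lies in $[0,1+\rho]\cup\{2\}$ by (F2). So on the image of $\Pi$ the spectrum of $\fq_i+\fq_j$ lies in $\{0\}\cup[1-\rho,2]$. For $i\neq j$ in $J$ this gives $\|(\fq_i+\fq_j)g\|^2\geq(1-\rho)\langle g,(\fq_i+\fq_j)g\rangle$, that is,
$$2\langle\fq_ig,\fq_jg\rangle\geq-\rho\big(\|\fq_ig\|^2+\|\fq_jg\|^2\big).$$
Summing over pairs, $H=\sum_{j\in J}\fq_j$ satisfies $\|Hg\|^2\geq(1-(r-1)\rho)\langle g,Hg\rangle$. Now $H$ preserves the $\fS_J$-invariants, and by (F4) its kernel there is $U_J$. So on the invariants orthogonal to $U_J$ its eigenvalues are at least $1-(r-1)\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Fix $J$ with $|J|=r$ and put $\theta=1-(r-1)\rho$. Let $f\in U_J$ be a unit eigenvector of the Laplacian of $\Theta_k$ with eigenvalue $\nu>0$. Put $z_j=(1-\sigma_j)f$ and $z=\sum_{j\in J}z_j$. Then $z$ is $\fS_J$-invariant, and (F3) gives
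$$\|z_j\|^2=2\nu,\qquad \fp_Jz=r\nu f .$$
The operators $1-\sigma_j$ are positive semidefinite and commute. Hence $\langle z_i,z_j\rangle\geq0$ and $\|z\|^2\geq2r\nu$.

Since $f\in V_j$, the vector $\fp_jz_j$ is the image of $f$ under the Laplacian of $\Theta_{n-1}$. Hence $\|\fp_jz_j\|^2\geq\mu\langle f,z_j\rangle=\mu\nu$. By (F1) we have $z_i\in V_j$ for $i\neq j$, so
$$\|\fq_jz\|^2=\|\fq_jz_j\|^2\leq(2-\mu)\nu .$$
Lemma \ref{lem:downup} now yields $r(2-\mu)\nu\geq\theta(2r\nu-r^2\nu^2)$. Dividing by $r\nu$ gives $\theta r\nu\geq\mu-2(r-1)\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:onesided}]
Let $r$ and $\theta$ be as above. Since $\mu\leq2$, the hypothesis implies $r\rho<1$. We first derive Oppenheim's bound for the link graph of $a\in P^{k-1}$, as in \cite[Appendix A]{CL}. Let $g$ be an eigenfunction of its random walk with mean zero and eigenvalue $\alpha>0$.

Take $J$ with $|J|=r+1$. For $j\in J$ put $g_j(\omega)=g(\omega(F_{J\setminus j}))$ if $\omega(F_J)=a$, and $g_j(\omega)=0$ otherwise. Scale $g$ so that $\|g_j\|=1$. Then $\langle g_i,g_j\rangle=\alpha$ for $i\neq j$. The sum $G=\sum_jg_j$ is $\fS_J$-invariant and orthogonal to $U_J$, with $\|G\|^2=(r+1)(1+r\alpha)$. As $G-g_j\in V_j$, the norm of $\fq_jG=\fq_jg_j$ is at most the distance from $g_j$ to the line through $G-g_j$. Thus
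$$\|\fq_jG\|^2\leq1-\frac{r\alpha^2}{1+(r-1)\alpha}=\frac{(1-\alpha)(1+r\alpha)}{1+(r-1)\alpha}.$$
Lemma \ref{lem:downup} gives $(1-r\rho)(1+(r-1)\alpha)\leq1-\alpha$, that is, $\alpha\leq\rho/\theta<1$.

So the link graphs are connected and have gap at least $1-\rho/\theta$. By Theorem \ref{thm:descent}, Theorem \ref{thm:one} applies if $\frac{\mu-2(r-1)\rho}{r\theta}>\frac{2k\rho}\theta$. This is the hypothesis.
\end{proof}

\section{Examples}\label{sec:5}

Let $\cF$ be the set of the $2n$ facets of $\Box^n$. Let $\Xi$ be a finite weighted set with an equivalence relation $\sim_s$ for each $s\in\cF$. Define $P(\Xi)$ to consist of the pairs $(F,C)$, where $F\in\Box^n$ and $C$ is a class of the equivalence relation generated by the $\sim_s$ with $s\geq F$. Order it by $(F,C)\leq(F',C')$ if $F\leq F'$ and $C\supseteq C'$. This is a normal foldable cubical poset whose $n$-faces are the points of $\Xi$.

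For $s\neq u$ let $\Gamma_{su}$ be the bipartite graph on the classes of $\sim_s$ and of $\sim_u$ with one edge for each point of $\Xi$. Its components are ridge links if $s,u$ are adjacent, and transversal components if they are opposite. Rational weights can be replaced by repeated $n$-faces. This changes neither the spectra nor $\Hom^k$ and $T_k$ for $k<n$.

\subsection{Balanced sign vectors}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Let $n=k+1$. We need a rational probability measure $\pi$ on $\{x\in\{\pm1\}^\cF\,|\,\sum_sx_s=0\}$ which is invariant under $x\mapsto-x$ and under the automorphisms of $\Box^n$, and has $\mathbb E\,x_sx_u=\mu-1$ for opposite $s,u$. The uniform measure on the vectors with different signs on all opposite pairs has correlation $-1$. The uniform measure on those with equal signs on exactly $2\lfloor n/2\rfloor$ opposite pairs has positive correlation. So a mixture of the two will do. Since $\sum_sx_s=0$, adjacent facets then have $\mathbb E\,x_sx_u=-\frac\mu{2k}$.

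Let $\Xi$ be the support of $\pi$, with $x\sim_sx'$ if $x_s=x'_s$. Each $\Gamma_{su}$ is a weighted $K_{2,2}$ whose walk has eigenvalues $\pm1$ and $\pm\mathbb E\,x_sx_u$. So the gaps are as stated.

The poset $P(\Xi)$ has two copies $(s,\pm1)$ of each facet of $\Box^n$ and one copy of each smaller face. Orient the facets as the boundary of the cube. Then $\phi(s,\pm1)=\pm1$ is a cocycle. Coboundaries and parallel cochains agree on the two copies of each facet, so the class of $\phi$ is not in $T_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Take $\pi$ as above with $\mu<\delta$. Let $Y$ be the cubical poset whose $j$-faces, for $j\leq k+1$, are the injections $\{\pm1\}^j\to[N]$ up to symmetries of the cube. To obtain $P$, replace each $k$-face by two copies, one for each orientation. Replace each $(k+1)$-face $c$ by a number of cubes proportional to $\pi(x)$ for each $x$. In these cubes the facet $s$ is the copy carrying $x_s$ times the boundary orientation of $c$. By the symmetry of $\pi$ this does not depend on how $c$ is framed.

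The cochain with value $1$ on each copy, taken with its own orientation, is a cocycle. It is not a coboundary, since it has opposite values on the two copies of a face when these are oriented alike.

A link graph of $Y$ is regular, and each vertex is joined with constant multiplicity to all but a fraction $O(1/N)$ of the vertices. So the nontrivial eigenvalues of its walk are $O(1/N)$. The walk on the corresponding link graph of $P$ is the tensor product of this walk with a two state chain with eigenvalues $1$ and $\frac\mu{2k}$. So it has gap at least $1-\delta$ for large $N$.

Two disjoint $k$-faces of $Y$ are opposite in one $(k+1)$-face for each isomorphism between them, and half of these isomorphisms preserve given orientations. So any two of their copies in $P$ are joined by the same number of transversal edges, and both signs occur among these edges. Hence the unsigned transversal gap is $1-O(1/N)$ and all parallel cochains vanish.
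\end{proof}

\subsection{A discrete Gaussian field}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
\noindent{\sf The complex:}
Choose $0<\kappa_0<1-\mu$ and $0<\kappa_1<\rho$ with $\kappa_0+2(n-1)\kappa_1=1$. This is possible since $2(n-1)\rho>\mu$. Put $\kappa_{su}=\kappa_0$ for opposite facets and $\kappa_{su}=\kappa_1$ for adjacent ones. Let
$$\Xi=\big\{x\in\ZZ^\cF/\ZZ\mathbf 1\ \big|\ |x_s-x_u|\leq N\text{ for all }s,u\big\},$$
weighted by $\exp\big(-\frac1{2t}\sum_{\{s,u\}}\kappa_{su}(x_s-x_u)^2\big)$. Put $x\sim_sx'$ if they have representatives which agree outside the coordinate $s$. We take $P=P(\Xi^{2k})$, with the product weights and product relations.

\smallskip
\noindent{\sf The gaps:}
Given the other coordinates, $x_s$ has weights proportional to $\exp(-(x_s-y)^2/2t)$, where $y=\sum_{u\neq s}\kappa_{su}x_u$. It ranges over the integers in $[\max_{u\neq s}x_u-N,\ \min_{u\neq s}x_u+N]$. Both ends of this interval are at distance at least $N\min(\kappa_0,\kappa_1)$ from $y$. By Poisson summation, the mean of the untruncated discrete Gaussian differs from $y$ by an amount which tends to $0$ uniformly in $y$ as $t\to\infty$. So for any $\eta>0$ we can choose $t$ and then $N$ such that the conditional mean of $x_s$ is always within $\eta$ of $y$.

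Fix all coordinates except $x_s$ and $x_u$. Each of these two then ranges over an interval of integers. Raising $x_u$ by one multiplies the weights of $x_s$ by an increasing function and lowers neither end of its range. So the law of $x_s$ increases stochastically, and its mean increases by at most $\kappa_{su}+2\eta$. Conditional expectation therefore multiplies Lipschitz constants by at most $\kappa_{su}+2\eta$, and the same holds with $s$ and $u$ exchanged.

Hence an eigenfunction of the walk on this part of $\Gamma_{su}$ is constant on both sides or has an eigenvalue of absolute value at most $\kappa_{su}+2\eta$. Singular values multiply under tensor products, so the same bound holds for $\Xi^{2k}$. For small $\eta$ the gaps of $P$ exceed $\mu$ and $1-\rho$. This remains true after a small change making the weights rational.

\smallskip
\noindent{\sf A linear retract:}
For a vector space $M$ with subspaces $M_s$, $s\in\cF$, let $C(M)$ be the complex with
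$$C^q(M)=\bigoplus_{\dim F=q}\ \bigcap_{s\geq F}M_s .$$
Its differential is given by the inclusions and the incidence numbers of $\Box^n$. If $M$ is the space of functions on $\Xi^{2k}$ and $M_s$ consists of those constant on the classes of $\sim_s$, then $C(M)$ is the cochain complex of $P$.

Let $E=\{v\in\RR^\cF\,|\,\sum_sv_s=0\}$ and $E_s=\{v\in E\,|\,v_s=0\}$. Each $v\in E$ defines the function $x\mapsto\sum_sv_sx_s$ on $\Xi$. Identify $\cF$ with $[2n]$ and let $x^{(s)}\in\Xi$ be the indicator vector of $[s]$. Since $x^{(0)}=x^{(2n)}$ in $\Xi$, the map
$$f\mapsto\big(f(x^{(s)})-f(x^{(s-1)})\big)_s$$
is a retraction from the functions on $\Xi$ onto $E$. Under these two maps $E_s$ and the space of $\sim_s$-invariant functions are sent into each other.

Taking tensor powers and antisymmetrizing, we see that $K_{2k}$ is a retract of the cochain complex of $P$, where $K_j=C(\Lambda^jE)$ is formed with the subspaces $\Lambda^jE_s$. A component of a parallel $k$-cochain lies in $M_s$ for $2(n-k)$ facets $s$. The intersection of the corresponding $E_s$ has dimension $2k-1$, so the image of this component in $\Lambda^{2k}E$ is zero. Thus $\Hom^k(P)/T_k$ maps onto $\Hom^k(K_{2k})$.

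\smallskip
\noindent{\sf Its cohomology:}
Let $\widetilde K_j=C(\Lambda^j\RR^\cF)$, formed in the same way from the coordinate hyperplanes. It is the direct sum, over the $j$-element subsets of $\cF$, of the cochain complexes of the cube relative to the union of these facets. Such a pair is a product of intervals relative to zero, one or two endpoints. So $\Hom^q(\widetilde K_j)=0$ unless $j=2q$.

Contraction with the coordinate sum gives exact sequences
$$0\to K_j\to\widetilde K_j\to K_{j-1}\to0 .$$
If $j>2q$ then $\Hom^q(K_j)$ is a quotient of $\Hom^{q-1}(K_{j-1})$. If $j<2q-1$ it embeds in $\Hom^{q+1}(K_{j+1})$. In both cases the step can be repeated until the degree leaves $[0,n]$, so $\Hom^q(K_j)=0$. Hence $K_{2k}$ has cohomology only in degree $k$. Its Euler characteristic is the coefficient of $z^{2k}$ in
$$\sum_q(-1)^q\binom nq2^{n-q}(1+z)^{n+q-1}=(1-z)(1-z^2)^{n-1}.$$
Therefore $\dim\Hom^k(P)/T_k\geq\binom{n-1}k>0$.
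\end{proof}

\subsection{Branched covers}
A map of $(k+1)$-dimensional cubical posets, bijective on the faces of each cube, is a {\sf $k$-branched cover} if for every $k$-face it maps the cubes above that face bijectively to the cubes above its image. It is conjectured in \cite[\S6.1]{BW} that for each $k$ there is $d$ with the following property. If $Q$ is finite of dimension $k+1$ and each $k$-face lies in at least $d$ cubes, then there are $k$-branched covers $Q\leftarrow P\rightarrow R$ such that $R$ satisfies the hypotheses of \cite[Corollary 4.3]{BW}. Both parts of the answer use standard ideas on common covers of graphs (see \cite{Le}).

\begin{prop}
The conjecture fails for every $k\geq1$. For every $d\geq1$, its conclusion holds if each $k$-face of $Q$ lies in exactly $d$ cubes.
\end{prop}

\begin{proof}
Let $d\geq3$. Form a graph $G$ by joining the vertices of $d+1$ copies of $K_d$ to those of $d$ copies of $K_{d+1}$ by a perfect matching. Each vertex has degree $d$ or $d+1$ and has exactly one neighbor of the other degree. The transversal graph of $Q=G^{k+1}$ is a disjoint union of copies of $G$.

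Branched covers induce coverings of transversal graphs, so some transversal component of $R$ has the same local property. If it is infinite, $R$ is not transversally finite. If it is finite, the function with values $\frac1d$ and $-\frac1{d+1}$ on the two degree classes is an eigenfunction of its Laplacian with eigenvalue
$$\frac1d+\frac1{d+1}<\frac23\leq\frac{2k}{2k+1}.$$
In both cases the hypotheses fail.

Now let each $k$-face of $Q$ lie in exactly $d$ cubes, and let $\Omega$ be the set of framings of these cubes. For $s\in\cF$, the classes of framings with the same restriction to $s$ have size $d$. Choose a permutation $g_s$ of $\Omega$ whose cycles are these classes. Let $P=P(\Omega\times(\ZZ/d)^\cF)$, where the classes of $\sim_s$ are the orbits of $(\omega,x)\mapsto(g_s\omega,x+e_s)$. Let $R=P((\ZZ/d)^\cF)$, where the classes are the coordinate lines.

All these classes have size $d$, so the two projections induce $k$-branched covers $Q\leftarrow P\rightarrow R$. The poset $R$ is finite and foldable. All its graphs $\Gamma_{su}$ are disjoint unions of copies of $K_{d,d}$, which has gap at least $1$.
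\end{proof}

\end{document}
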